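\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{\bf Greedy vector quantization: rate optimality by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the non-asymptotic $n^{-1/d}$ bound of El Nmeir, Luschgy and Pag\`es for greedy quantization sequences. We average the gain of one step over an auxiliary distribution, apply a convexity inequality in one variable, and add up a telescoping sum. The proof needs no micro-macro inequality, no reverse H\"older inequality and no nonlinear recursion, and it gives a smaller constant. The Pierce type estimates and the distortion mismatch bound follow.
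\end{abstract}

\section{Introduction}

Fix $d\ge1$, $r\in(0,+\infty)$ and a norm $|\cdot|$ on $\R^d$. Write $B(x,t)$ for the closed balls, $\lambda_d$ for Lebesgue measure and $V_d=\lambda_d(B(0,1))$. Throughout, $P$ is a probability distribution on $\R^d$ with $\int|x|^r\,dP<+\infty$. For a finite grid $\Gamma\subset\R^d$ and $p>0$, put
\[
e_p(\Gamma,P)=\Big(\int \dist(x,\Gamma)^p\,dP(x)\Big)^{1/p},
\qquad \sigma_p(P)=\inf_{a\in\R^d}e_p(\{a\},P).
\]
Let $e_{r,n}(P)$ be the least value of $e_r(\Gamma,P)$ over grids of at most $n$ points. Two classical results describe its decay when $\sigma_{r+\delta}(P)<+\infty$ for some $\delta>0$. By Zador's Theorem \cite{Zador,GL}, $n^{1/d}e_{r,n}(P)$ has a finite limit, which is positive unless $P$ is singular. By Pierce's Lemma \cite{LP08}, $e_{r,n}(P)\le\kappa\,\sigma_{r+\delta}(P)\,n^{-1/d}$ for all $n$, where $\kappa$ does not depend on $P$. Neither result is used below.

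An \emph{$L^r$-optimal greedy sequence} $(a_n)_{n\ge1}$ is built one point at a time. With $a^{(n)}=\{a_1,\dots,a_n\}$ and $a^{(0)}=\varnothing$, it satisfies
\begin{equation}\label{greedy}
a_{n+1}\in\argmin_{y\in\R^d}\ e_r\big(a^{(n)}\cup\{y\},P\big),\qquad n\ge0.
\end{equation}
In particular $e_r(a^{(1)},P)=\sigma_r(P)$. Such sequences were studied in \cite{BBSS} for $r=1$ and compactly supported $P$. Luschgy and Pag\`es \cite{LP15} proved that they always exist, and obtained the rate $n^{-1/d}$ under an integrability condition on a maximal function.

El Nmeir, Luschgy and Pag\`es \cite{ELP} replaced that condition by a more convenient one. A probability distribution $\nu$ on $\R^d$ and a Borel function $g:\R^d\to[0,+\infty)$ satisfy the \emph{control on balls} with centre $a\in\R^d$ and parameter $\ve\in(0,1]$ if
\begin{equation}\label{control}
\nu\big(B(x,t)\big)\ge V_d\,g(x)\,t^d
\qquad\text{for all } x\in\supp P \text{ and } 0\le t\le\ve|x-a|.
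\end{equation}
Their main result \cite[Proposition 2.3]{ELP} states that, if \eqref{control} holds with $a=a_1$ and $\ve<\frac13$, then for $n\ge2$
\begin{equation}\label{old}
e_r(a^{(n)},P)\le\Big(\frac{r}{d\,V_d\,\varphi_r(\ve)}\Big)^{1/d}\Big(\int g^{-r/d}\,dP\Big)^{1/r}(n-1)^{-1/d},
\qquad \varphi_r(\ve)=\ve^d(3^{-r}-\ve^r).
\end{equation}
From it they deduce a greedy version of Pierce's Lemma \cite[Theorem 2.4]{ELP}. (Statement numbers and constants are quoted from the arXiv version.)

Their proof of \eqref{old} has four stages. A micro-macro inequality, going back to \cite{GLP}, bounds the gain of a candidate point $y$ by means of a ball around $y$. A geometric comparison exchanges these balls for balls around the points $x$ of the support. The reverse H\"older inequality then gives a recursion $x_{n+1}\le x_n-Cx_n^{1+d/r}$, and a separate lemma solves it. The later paper \cite{EN} relies on the same tools, and we know of no shorter proof in the literature.

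In this paper we fix $x$ first and average over $y$. The mean gain at $x$ is then given by an exact formula, so the first two stages disappear. The last two are replaced by a pointwise tangent line inequality. For $E_n=e_r(a^{(n)},P)^r$, the outcome is
\[
n^{1+r/d}E_{n+1}\le(n-1)^{1+r/d}E_n+K
\]
with $K$ independent of $n$, and summing this proves \eqref{old} with a smaller constant. A variant allows any centre $a$ in \eqref{control}. It yields Pierce's Lemma with no rescaling argument and no estimate on $a_1$. Two of the explicit constants printed in \cite[Theorem 2.4]{ELP} need correction, as we explain in Section~\ref{sec:const}.

The condition \eqref{control} and the particular choices of $\nu$ are taken from \cite{ELP}. Comparing the greedy point with an average candidate is the classical argument of Nemhauser, Wolsey and Fisher \cite{NWF}, and is also used in \cite{LP15,ELP}. For clustering it gives a linear recursion which compares the greedy error with that of a given grid; see \cite{HT}. Integrating ball masses over the radius is standard in random quantization \cite{GL,Aydin}. Linear recursions with steps of order $1/n$ are familiar from the analysis of the Frank--Wolfe method \cite{FW}. Our contribution is the way these elementary devices are combined.

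Section~\ref{sec:rate} proves the main bound and the Pierce type estimates. Section~\ref{sec:mismatch} treats distortion mismatch, and Section~\ref{sec:const} compares the constants with those of \cite{ELP}.

\section{Rate optimality: a direct proof of the universal bounds}\label{sec:rate}

Let $(a_n)$ be any $L^r$-optimal greedy sequence for $P$, and set
\[
\alpha=\frac rd,\qquad D_n(x)=\dist(x,a^{(n)}),\qquad E_n=\int D_n^r\,dP<+\infty\qquad(n\ge1).
\]
Given $\nu$, $g$, $a$ and $\ve$ satisfying \eqref{control}, set
\[
\psi_r(\ve)=\ve^d\Big(1-\frac{d}{d+r}\,\ve^r\Big),\qquad
c=\frac{V_d\,\psi_r(\ve)}{\alpha},\qquad
K=\int(cg)^{-\alpha}\,dP,
\]
with $0^{-\alpha}=+\infty$. We first bound the gain of one step.

\begin{prop}\label{gain}
Assume \eqref{control} and let $\widetilde D_n(x)=D_n(x)\wedge|x-a|$, so that $\widetilde D_n=D_n$ when $a=a_1$. Then, for every $n\ge1$,
\[
E_n-E_{n+1}\ge\alpha c\int g\,\widetilde D_n^{\,d+r}\,dP.
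\]
\end{prop}

\begin{proof}
By \eqref{greedy}, for every $y\in\R^d$,
\[
E_n-E_{n+1}\ge\int\big(D_n(x)^r-|x-y|^r\big)_+dP(x)\ge\int\big(\widetilde D_n(x)^r-|x-y|^r\big)_+dP(x).
\]
Integrate in $\nu(dy)$ and exchange the integrals. For $x\in\supp P$ and $D=\widetilde D_n(x)$, Tonelli's theorem and \eqref{control} give
\begin{align*}
\int\big(D^r-|x-y|^r\big)_+\nu(dy)&=\int_0^D rt^{r-1}\,\nu\big(B(x,t)\big)\,dt\\
&\ge V_d\,g(x)\int_0^D rt^{r-1}(t\wedge\ve D)^d\,dt=V_d\,\psi_r(\ve)\,g(x)\,D^{d+r}.\qedhere
\end{align*}
\end{proof}

The only other ingredient is the following form of Young's inequality.

\begin{lem}\label{young}
For all $D,b\ge0$ and $\theta\in[0,1)$,
\[
(1-\theta^{1+\alpha})\,D^r\le\alpha b\,D^{d+r}+(1-\theta)^{1+\alpha}\,b^{-\alpha}.
\]
\end{lem}

\begin{proof}
We may assume $u=bD^d>0$. The convex functions $s^{1+\alpha}$ and $s^{-\alpha}$ lie above their tangents at $s=1$. Taking $s=\theta$ in the first and $s=u/(1-\theta)$ in the second, we get
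\[
\theta^{1+\alpha}\ge(1+\alpha)\theta-\alpha,\qquad
(1-\theta)^{1+\alpha}u^{-\alpha}\ge(1+\alpha)(1-\theta)-\alpha u.
\]
Add the two inequalities and multiply by $D^r$.
\end{proof}

\begin{thm}[Main bound]\label{main}
Assume \eqref{control} with $a=a_1$ and $\ve\in(0,1]$. Then, for every $n\ge2$,
\[
e_r(a^{(n)},P)\le\Big(\frac{r}{d\,V_d\,\psi_r(\ve)}\Big)^{1/d}\Big(\int g^{-r/d}\,dP\Big)^{1/r}(n-1)^{-1/d}.
\]
\end{thm}

\begin{proof}
Let $k\ge1$. Integrate Lemma~\ref{young} against $P$, with $D=D_k(x)$ and $b=cg(x)$. By Proposition~\ref{gain},
\[
(1-\theta^{1+\alpha})E_k\le E_k-E_{k+1}+(1-\theta)^{1+\alpha}K.
\]
For $\theta=1-1/k$ this reads
\[
k^{1+\alpha}E_{k+1}\le(k-1)^{1+\alpha}E_k+K.
\]
Summing over $k=1,\dots,n-1$ gives $E_n\le K(n-1)^{-\alpha}$, which is the claim.
\end{proof}

Since $\psi_r\ge3^r\varphi_r$ on $(0,\frac13)$, this proves \eqref{old} and improves it by a factor of at least $3^{r/d}$.

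The infimum defining $\sigma_{r+\delta}(P)$ need not be attained at $a_1$. To obtain bounds in terms of $\sigma_{r+\delta}(P)$, we therefore let the centre be arbitrary. Put $C_{r,d}=\big(2^{1+\alpha}(1+\alpha)\big)^{1/d}$.

\begin{prop}\label{free}
Assume \eqref{control} with $\ve=1$ and any $a\in\R^d$. Then, for every $n\ge1$,
\[
e_r(a^{(n)},P)\le C_{r,d}\Big(\int (V_d\,g)^{-r/d}\,dP\Big)^{1/r}n^{-1/d}.
\]
\end{prop}

\begin{proof}
Here $c=V_d/(1+\alpha)$, so the claim is $E_n\le K'n^{-\alpha}$ with $K'=2^{\alpha(1+\alpha)}K$. Taking $t=|x-a|$ in \eqref{control} gives $cg(x)|x-a|^d\le1$. Hence $E_1\le\int|x-a|^rdP\le K\le K'$.

For $k\ge1$, the choice $y=a$ in \eqref{greedy} gives $E_{k+1}\le\int\widetilde D_k^{\,r}dP$. Integrate Lemma~\ref{young} with $\theta=k/(k+1)\ge\frac12$, $D=\widetilde D_k(x)$ and $b=\theta^{1+\alpha}cg(x)$. By Proposition~\ref{gain},
\[
(1-\theta^{1+\alpha})E_{k+1}\le\theta^{1+\alpha}(E_k-E_{k+1})+(1-\theta)^{1+\alpha}K'.
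\]
This reads $(k+1)^{1+\alpha}E_{k+1}\le k^{1+\alpha}E_k+K'$, and summing gives $n^{1+\alpha}E_n\le nK'$.
\end{proof}

Radial choices of $\nu$ now give both forms of the greedy Pierce Lemma.

\begin{thm}[Pierce's Lemma]\label{pierce}
Let $\delta>0$ and $n\ge1$.

\smallskip\noindent$(a)$ We have $e_r(a^{(n)},P)\le\kappa\,\sigma_{r+\delta}(P)\,n^{-1/d}$, where
\[
\kappa=2C_{r,d}\Big(1+\frac r\delta\Big)^{\frac1d+\frac1r}\Big(\frac\delta r\Big)^{\frac1{r+\delta}}.
\]
$(b)$ Let $\kappa'=2C_{r,d}(1+d+r/\delta)^{1/d}$. For every $a\in\R^d$, and in particular for $a=a_1$,
\[
e_r(a^{(n)},P)\le\kappa'\Big(\int(|x-a|\vee1)^r\big(\log(|x-a|\vee \mathrm e)\big)^{\frac rd+\delta}dP(x)\Big)^{1/r}n^{-1/d}.
\]
Consequently, if $\int|x|^r(\log^+|x|)^{\frac rd+\delta}dP<+\infty$, then $n^{1/d}e_r(a^{(n)},P)$ is bounded uniformly in $n$ and in the choice of the greedy sequence.
\end{thm}

\begin{proof}
Let $a\in\R^d$, and let $\gamma:[0,+\infty)\to(0,+\infty)$ be non-increasing with $I=d\int_0^\infty u^{d-1}\gamma(u)\,du<+\infty$. Let $\nu$ have the probability density $\gamma(|y-a|/2)/(2^dV_dI)$. If $|y-x|\le|x-a|$, then $|y-a|/2\le|x-a|$. So \eqref{control} holds with $\ve=1$ and $V_d\,g(x)=\gamma(|x-a|)/(2^dI)$, and Proposition~\ref{free} gives
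\begin{equation}\label{radial}
e_r(a^{(n)},P)\le2C_{r,d}\,I^{1/d}\Big(\int\gamma(|x-a|)^{-r/d}dP(x)\Big)^{1/r}n^{-1/d}.
\end{equation}

$(a)$ Put $p=r+\delta$ and $m=e_p(\{a\},P)$. We may assume $0<m<+\infty$, since $m=0$ forces $E_1=0$. Take $\gamma(u)=(u\vee\ell)^{-dp/r}$ with $\ell=(\delta/r)^{1/p}m$. Then
\[
I=\Big(1+\frac r\delta\Big)\ell^{-d\delta/r},\qquad
\int\gamma(|x-a|)^{-r/d}dP\le\ell^p+m^p=\Big(1+\frac r\delta\Big)\ell^p.
\]
Thus the right side of \eqref{radial} is at most $\kappa\,m\,n^{-1/d}$. Take the infimum over $a$.

$(b)$ Take $\gamma(u)=(u\vee1)^{-d}\big(\log(u\vee \mathrm e)\big)^{-1-d\delta/r}$, for which $I=1+d+r/\delta$. For the last assertion, choose $a=0$.
\end{proof}

Since $e_{r,n}(P)\le e_r(a^{(n)},P)$, part $(a)$ also proves the classical Pierce Lemma.

For completeness we recover the hybrid Zador--Pierce estimate \cite[Theorem 2.8]{ELP}. The verification of \eqref{control} in its proof follows that paper.

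\begin{thm}
Let $P=h\cdot\lambda_d$ with $h\in L^{d/(d+r)}(\lambda_d)$. Let $A\supset\supp P$ be a Borel set, star-shaped about $a_1\in A$, and let $|\cdot|_0$ be a norm with $C_0^{-1}|\cdot|_0\le|\cdot|\le C_0|\cdot|_0$. Assume that, for some $\mathfrak p,M\in(0,1]$ and all $x,y\in A\setminus\{a_1\}$,
\[
\lambda_d(B(x,t)\cap A)\ge\mathfrak p V_dt^d\ \text{ if } 0<t\le|x-a_1|,
\qquad h(y)\ge Mh(x)\ \text{ if }|y-a_1|_0\le|x-a_1|_0.
\]
Then, for every $n\ge2$,
\[
e_r(a^{(n)},P)\le\frac{2C_0^2}{M^{1/(d+r)}}\Big(\frac{1+\alpha}{\mathfrak pV_d}\Big)^{1/d}\|h\|_{d/(d+r)}^{1/r}\,(n-1)^{-1/d}.
\]
\end{thm}

\begin{proof}
Let $\nu$ have the probability density $f$ proportional to $h^{d/(d+r)}$, so that $\int f^{-r/d}dP=\|h\|_{d/(d+r)}$. Given $x\in A$ and $0<t\le|x-a_1|$, let $x'\in A$ be the point of the segment $[x,a_1]$ with $|x'-x|_0=t/(2C_0)$, and put $t'=t/(2C_0^2)$. Then $t'\le\frac12|x-a_1|\le|x'-a_1|$. By the triangle inequality, every $y\in B(x',t')$ satisfies $|y-x|\le t$ and $|y-a_1|_0\le|x-a_1|_0$. Integrating $f$ over $B(x',t')\cap A$ shows that \eqref{control} holds with $a=a_1$, $\ve=1$ and $g=\mathfrak p\,(2C_0^2)^{-d}M^{d/(d+r)}f$. Apply Theorem~\ref{main}.
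\end{proof}

\section{Distortion mismatch}\label{sec:mismatch}

The same sequence achieves the rate $n^{-1/d}$ for the $L^s$-error when $s<d+r$, under a stronger integrability condition on $1/g$. The next statement is \cite[Theorem 3.1]{ELP} with $\psi_r$ in place of $\varphi_r$ and $n-1$ in place of $n-2$. As in \cite{LP15,ELP}, we sum the gains over a block of steps.

\begin{thm}
Assume \eqref{control} with $a=a_1$ and $\ve\in(0,1]$, and let $0<s<d+r$. Then, for every $n\ge2$,
\[
e_s(a^{(n)},P)\le\Big(\frac rd\Big)^{\frac{r}{d(d+r)}}\Big(\frac{2}{V_d\,\psi_r(\ve)\,(n-1)}\Big)^{\frac1d}
\Big(\int g^{-\frac{s}{d+r-s}}dP\Big)^{\frac{d+r-s}{s(d+r)}}\Big(\int g^{-\frac rd}dP\Big)^{\frac1{d+r}}.
\]
\end{thm}

\begin{proof}
We may assume both integrals finite. Let $J_k=\int gD_k^{d+r}dP$, which is non-increasing in $k$, and let $m=\lfloor n/2\rfloor\ge(n-1)/2$. Summing Proposition~\ref{gain} over $k=m+1,\dots,n$ and using Theorem~\ref{main}, we get $m\,\alpha c\,J_n\le E_{m+1}\le Km^{-\alpha}$. That is,
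\[
J_n\le\alpha^\alpha\big(V_d\,\psi_r(\ve)\,m\big)^{-1-\alpha}\int g^{-\alpha}dP.
\]
Insert this in H\"older's inequality $\int D_n^s\,dP\le J_n^{\frac s{d+r}}\big(\int g^{-\frac s{d+r-s}}dP\big)^{\frac{d+r-s}{d+r}}$.
\end{proof}

\section{Further remarks on the constants}\label{sec:const}

This section compares Theorem~\ref{pierce} with \cite[Theorem 2.4]{ELP} and is not needed for the proofs above. The maximum of $\varphi_r$ is attained at $\frac13(1+\alpha)^{-1/r}$, so
\[
\Lambda:=\alpha^{1/d}\min_{0<\ve<1/3}\varphi_r(\ve)^{-1/d}=3^{1+\alpha}(1+\alpha)^{\frac1d+\frac1r}.
\]
We have $2C_{r,d}\le\Lambda$. For $\alpha\le1$ this follows from $(1+\alpha)^{1/r}\ge2^{1/d}$, and for $\alpha\ge1$ from $2^{2+\alpha}\le3^{1+\alpha}$.

\subsection{The power moment bound}

Let $Q=(\delta/r)(1+r/\delta)^{1+\delta/r}>1$. In this notation, our constant and the one printed in part $(a)$ of \cite[Theorem 2.4]{ELP} are
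\[
\kappa=2C_{r,d}\,Q^{\frac1{r+\delta}}\Big(1+\frac r\delta\Big)^{1/d},\qquad
\kappa_0=Q\Big(1+\frac r\delta\Big)^{1/d}\alpha^{1/d}\min_{0<\ve<1/3}(1+\ve)\varphi_r(\ve)^{-1/d}.
\]
Hence $\kappa\le\kappa_0$ whenever $r+\delta\ge1$. The argument in \cite{ELP} actually controls the error by $e_{r+\delta}(\{a_1\},P)$, which can exceed $\sigma_{r+\delta}(P)$. Proposition~\ref{free} closes that gap.

For $r+\delta<1$ we prove the estimate with $\kappa$ and do not claim it with $\kappa_0$. The derivation of $\kappa_0$ uses Minkowski's inequality in $L^{r+\delta}$, which fails in this range, and the estimate with $\kappa_0$ is in fact false for some parameters. Take $d=1$ and $\delta=r$, so that $\kappa_0\le\frac{32}{3}\Lambda$ stays bounded as $r\to0$. Let $L\ge2$ be an integer and let $P$ be the law of $X$, where $\log X$ is uniform on $[0,L]$. For every $b\in\R$ and $\eta\in(0,1)$, the event $|X-b|<\eta X$ has probability at most $\frac1L\log\frac{1+\eta}{1-\eta}$. A union bound therefore gives
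\[
\mathbb E\log^+\frac{X}{\dist(X,a^{(L)})}\le\int_0^1\log\frac{1+\eta}{1-\eta}\,\frac{d\eta}{\eta}=\frac{\pi^2}4.
\]
By Jensen's inequality, $e_r(a^{(L)},P)\ge\exp(L/2-\pi^2/4)$ for every $r>0$. On the other hand, $\sigma_{2r}(P)\le(\mathbb EX^{2r})^{1/(2r)}\to\exp(L/2)$ as $r\to0$. So any valid constant has lower limit at least $(L-1)\exp(-\pi^2/4)$ as $r\to0$, for every $L$, and must tend to infinity.

\subsection{The logarithmic moment bound}

With $\beta=\frac1d+\frac\delta r$, the constant printed in part $(b)$ of \cite[Theorem 2.4]{ELP} is
\[
\Big(1+d+\frac r\delta\Big)^{1/d}\alpha^{1/d}\inf_{0<\ve<1/3}(1+\ve)\,\ve^{\beta}\,\varphi_r(\ve)^{-1/d}.
\]
It vanishes when $\beta>1$, so the factor $\ve^\beta$ is a slip. The computation there gives $(1+\ve)^\beta$ instead, through the inequality $\log\big((1+\ve)u\vee \mathrm e\big)\le(1+\ve)\log(u\vee \mathrm e)$. Since $2C_{r,d}\le\Lambda$, our constant $\kappa'$ is smaller than the corrected one for all $d$, $r$ and $\delta$.

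\begin{thebibliography}{99}

\bibitem{Aydin} A.~D. Aydin, Asymptotics of the quantization problem on metric measure spaces, arXiv:2503.18779 (2025).

\bibitem{BBSS} A. Brancolini, G. Buttazzo, F. Santambrogio and E. Stepanov, Long-term planning versus short-term planning in the asymptotical location problem, \emph{ESAIM Control Optim. Calc. Var.} 15 (2009), 509--524.

\bibitem{EN} R. El Nmeir, $L^s$-rate optimality of dilated/contracted $L^r$-optimal and greedy quantization sequences, arXiv:2007.14025 (2020).

\bibitem{ELP} R. El Nmeir, H. Luschgy and G. Pag\`es, New approach to greedy vector quantization, \emph{Bernoulli} 28, no.~1 (2022); arXiv:2003.14145.

\bibitem{FW} M. Frank and P. Wolfe, An algorithm for quadratic programming, \emph{Naval Res. Logist. Quart.} 3 (1956), 95--110.

\bibitem{GL} S. Graf and H. Luschgy, \emph{Foundations of Quantization for Probability Distributions}, Lecture Notes in Math. 1730, Springer, 2000.

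\bibitem{GLP} S. Graf, H. Luschgy and G. Pag\`es, Distortion mismatch in the quantization of probability measures, \emph{ESAIM Probab. Stat.} 12 (2008), 127--153.

\bibitem{HT} D. Hsu and M. Telgarsky, Greedy bi-criteria approximations for $k$-medians and $k$-means, arXiv:1607.06203 (2016).

\bibitem{LP08} H. Luschgy and G. Pag\`es, Functional quantization rate and mean regularity of processes with an application to L\'evy processes, \emph{Ann. Appl. Probab.} 18 (2008), 427--469.

\bibitem{LP15} H. Luschgy and G. Pag\`es, Greedy vector quantization, \emph{J. Approx. Theory} 198 (2015), 111--131; arXiv:1409.0732.

\bibitem{NWF} G.~L. Nemhauser, L.~A. Wolsey and M.~L. Fisher, An analysis of approximations for maximizing submodular set functions I, \emph{Math. Programming} 14 (1978), 265--294.

\bibitem{Zador} P.~L. Zador, Asymptotic quantization error of continuous signals and the quantization dimension, \emph{IEEE Trans. Inform. Theory} 28 (1982), 139--149.

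\end{thebibliography}

\end{document}
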